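\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
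\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{On Drinfeld's lifting problem for twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The Yangian $Y(\fg)$ of a complex simple Lie algebra contains $U(\fg)$. Outside
type $A$, few irreducible $\fg$-modules extend to it. The question of which ones
do goes back to Drinfeld \cite{Dr}, and it matters because these modules carry
the simplest rational solutions of the Yang--Baxter equation; see also
\cite{CP1}. For systems with a boundary, $Y(\fg)$ is replaced by the twisted
Yangian $\cB\subset Y(\fg)$ of a symmetric decomposition $\fg=\fk\oplus\fp$,
\cite{O}, \cite{DMS}, \cite{MS}, \cite{BR}. This algebra contains $U(\fk)$, and
we say that a $\fk$-module \emph{lifts} if the action extends to $\cB$. In this
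paper we find all the finite-dimensional irreducible $\fk$-modules which lift,
for every inner involution of every simple Lie algebra of rank at least two.

Earlier work concerns mainly the classical algebras. For the pairs
$(\fsl_n,\fso_n)$ and $(\fsl_{2n},\fsp_{2n})$ all modules lift, by Olshanski's
evaluation homomorphism \cite{O}. For several other classical pairs, the
irreducible $\cB$-modules were parametrized by highest weights in \cite{MR},
\cite{GRW1}, \cite{GRW2}, and some of the classical families listed below,
among them the one-dimensional modules, occur there. Such a parametrization does
not say when a module stays irreducible over $\fk$. We know of no previous
solution of the lifting problem for the inner pairs, or of any such
classification for an exceptional pair.

Our results are as follows. Identify $S(\fk)$ with the polynomial functions on
$\fk$ by an invariant form of $\fg$, and let $\sym:S(\fk)\to U(\fk)$ be
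symmetrization. For a $\fk$-module $E$, apply $\sym$ to the entries of the
polynomial map $k\mapsto (k|_E)^d$, and call the result
\[ N_d^E\in\End(E)\ot U(\fk).\]
We show that \emph{an irreducible module $V$ lifts if and only if the image of
$N_3^{\fp}$ in $\End(\fp)\ot\End(V)$ lies in $\ad(\fk)\ot\End(V)$}, and that the
lift is then unique. We go on to solve this condition for each pair. For
instance, when $\fg=E_8$ and $\fk=\fso_{16}$, the modules which lift are exactly
those of highest weight $a\om_1+b\om_2$, $a,b\ge0$. When $\fg=E_7$ and
$\fk=E_6\oplus\C$, they are the characters together with the modules of highest
weight $m\om_1$, $m\om_2$ or $m\om_6$, each of the latter for a single character
of the centre.

Section 2 proves the criterion. We pass to the classical limit of $\cB$, which
is a twisted current algebra, and determine how its defining relations deform.
That the deformation is flat, with a cubic term in the quadratic relations, is a
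result of Belliard and Regelskis \cite{BR}; we give a short proof which yields
the term in closed form. Letting the generators of degree one act by zero is
Drinfeld's device \cite{Dr}. Sections 3 and 4 contain the lists for the classical
and the exceptional algebras. We do not treat outer involutions. Apart from
Olshanski's two families, these give the pairs
$(\fso_{p+q},\fso_p\oplus\fso_q)$ with $p,q$ odd, $(E_6,F_4)$ and
$(E_6,\fsp_8)$.

\section{The general case}
This section reduces the lifting problem to a question about $U(\fk)$. Its main
result is Theorem \ref{crit}.

Let $\fg$ be a complex simple Lie algebra of rank at least two, with a non-zero
invariant form $(\ ,\ )$. Let $\fg=\fk\oplus\fp$ be the eigenspace decomposition
of an inner involution. Then $[\fp,\fp]=\fk$, $[\fk,\fp]=\fp$, and $\fk$ contains
a Cartan subalgebra $\fh$ of $\fg$. The involution is given by a character $\chi$
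of the root lattice, equal to $1$ on the roots of $\fk$ and to $-1$ on the weights
of $\fp$. For the list of these pairs and of the modules $\fp$, see
\cite[Chapter X]{H}.

Fix a triangular decomposition $\fk=\fn^-\oplus\fh\oplus\fn^+$. We write $V(\la)$
for the finite-dimensional irreducible $\fk$-module with highest weight $\la$ and
highest weight vector $v_\la$. Fundamental weights $\om_i$ are numbered as in
\cite{Bo}. Let $\{k_a\}$ and $\{p_a\}$ be orthonormal bases of $\fk$ and $\fp$,
and put $\Omega_\fg=\sum k_a\ot k_a+\sum p_a\ot p_a$.

The Yangian $Y=Y(\fg)$ is a Hopf algebra generated by $\fg$ and by elements
$J(x)$, linear in $x\in\fg$. The elements of $\fg$ are primitive, and
\[ [x,J(y)]=J([x,y]),\qquad
\Delta J(x)=J(x)\ot1+1\ot J(x)+\tfrac12[x\ot1,\Omega_\fg].\]
We need the following facts, see \cite{Dr}, \cite[Section 12.1]{CP2}. Filter $Y$ by
$\deg x=0$, $\deg J(x)=1$. Then $\gr Y=U(\fg[t])$ as a Hopf algebra, and $J(x)$
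has symbol $xt$. If $Z\in Y_e$ has symbol $xt^e$, then
$\Delta Z-\Delta^{\rm op}Z$ has degree at most $e-1$, and its symbol in that
degree is
\begin{equation}\label{cobr}
\sum_{i+j=e-1}[x\ot1,\Omega_\fg]\,(t^i\ot t^j).
\end{equation}
Inspection of the defining relations shows that $\tau(x)=-x$, $\tau(J(x))=J(x)$
defines an anti-automorphism of $Y$.

\begin{defn} The twisted Yangian $\cB$ is the subalgebra of $Y$ generated by $\fk$
and the elements
\[ B(y)=J(y)+\tfrac14\Big[y,\sum_ak_a^2\Big],\qquad y\in\fp.\]
We write $\cB_d$ for the span of the products of generators having at most $d$
factors $B(y)$.
\end{defn}

The map $B$ is $\fk$-equivariant and $\tau(B(y))=B(y)$. The invariance of
$\Omega_\fg$ gives
\begin{equation}\label{cop}
\Delta B(y)=B(y)\ot1+1\ot B(y)+\sum_a[y,k_a]\ot k_a.
\end{equation}

\begin{thm}\label{crit} The module $V=V(\la)$ lifts if and only if the image of
$N_3^\fp$ in $\End(\fp)\ot\End(V)$ lies in $\ad(\fk)\ot\End(V)$. In any lift, all
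the elements $B(y)$ act by zero.
\end{thm}

We begin the proof with the classical limit. Put
\[ \fL=\fk\oplus\fp t\oplus\fk t^2\oplus\cdots,\qquad
\fm=\fp\oplus\fk t\oplus\fp t^2\oplus\cdots,\]
so that $\fg[t]=\fL\oplus\fm$. The part $\fu$ of $\fL$ of positive degree is
generated by $\fp t$. Hence it is a quotient of the free Lie algebra $\ff$ on
$\fp$.

\begin{lem}\label{rel} The kernel of $\ff\to\fu$ is generated by a $\fk$-submodule
$R=R_2\oplus R_3$ lying in degrees $2$ and $3$, and $\Hom_\fk(R,\fg)=0$. Moreover
$R_2$ is the kernel of the bracket $\Lambda^2\fp\to\fk$.
\end{lem}
\begin{proof} A minimal module of relations is isomorphic to $H_2(\fu)$. By
\cite[Theorems 8.5 and 8.6]{K}, $\fu$ is the positive part of the untwisted affine
algebra of $\fg$ for a grading in which the simple roots $\alpha_i$ have degrees
$d_i\in\{0,1\}$, where $\sum a_id_i=2$ and the $a_i$ are the marks. The theorem of
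Garland and Lepowsky \cite{GL} says that the irreducible constituents of
$H_2(\fu)$ correspond to the Weyl group elements of length two whose two
inversions are roots of $\fu$, the sum of the inversions being an extreme weight.
So each constituent has an extreme weight
\[ \gamma=\alpha_j+(1-a_{ij})\alpha_i,\qquad d_i=1,\quad j\ne i,\]
and has degree $d_j+1-a_{ij}$. If $d_j=1$, both marks are $1$, both roots are
long, and $a_{ij}\ge-1$ because the rank is at least two. If $d_j=0$, then
$a_{ij}\ge-2$, because the short simple root of $G_2$ has mark $3$. Thus the degree
is at most $3$. By the Serre relations, $\gamma$ is not a root of the affine
algebra. Its restriction to $\fh$ is therefore neither zero nor a root of $\fg$,
and so the constituent does not occur in $\fg$. The last assertion is clear.
\end{proof}

For $r\in\ff$, let $r(B)\in\cB$ be obtained by substituting $B(y)$ for each
$y\in\fp$.

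\begin{prop}\label{flat} We have $r(B)\in\cB_{d-1}$ for $r\in R_d$. The natural
map $\bigoplus_d\cB_d/\cB_{d-1}\to U(\fL)$ is an isomorphism.
\end{prop}
\begin{proof} The algebra $\bigoplus\cB_d/\cB_{d-1}$ is a quotient of
$U(\fk\ltimes\ff)$. So the map is bijective in degrees $0$ and $1$, and in degrees
up to $d$ once the first assertion is known in those degrees. We may thus assume
that it is bijective in degrees less than $d$. Then $\cB_{d-1}\cap Y_e=\cB_e$ for
$e<d$, and the symbols of these elements fill $U(\fL)_e$.

Let $r\in R_d$. Then $r(B)\in Y_{d-1}$. By \eqref{cop}, each element $Z$ of the set
$r(B)+\cB_{d-1}+\fp$ satisfies
\begin{equation}\label{coinv}
\Delta Z-1\ot Z\in Y\ot\cB_{d-1}.
\end{equation}
We claim that this set contains $0$. If not, choose $Z$ in it of least degree $e$,
and let $z$ be its symbol. Then $\Delta z-1\ot z\in U(\fg[t])\ot U(\fL)$. Identify
the coalgebra $U(\fg[t])$ with $S(\fL\oplus\fm)$ by symmetrization. The condition
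says that no partial derivative of $z$ involves the variables in $\fm$. Hence
$z\in U(\fL)+\fm$. After subtracting an element of $\cB_e$, we may assume that
$z=xt^e\in\fm$. By the choice of $Z$, we have $x\neq0$ and $e\ge1$.

The element $T=\Delta Z-Z\ot1-1\ot Z$ has degree at most $e-1$ and lies in
$Y\ot\cB_{d-1}$. So the symbol of $T-T^{\rm op}$ vanishes in
$(U(\fg[t])/U(\fL))^{\ot2}$. But this symbol is \eqref{cobr}. Its component in
$\fm\ot\fp$ is $\sum_a[x,p_a]t^{e-1}\ot p_a$, which is non-zero since $\fp$
generates $\fg$. This contradiction proves the claim.

It follows that $r\mapsto r(B)+\cB_{d-1}$ is a $\fk$-map from $R_d$ to a quotient
of $\fp$. It is zero by Lemma \ref{rel}.
\end{proof}

\begin{prop}\label{cubic} For $r=\sum_iy_i\wedge z_i\in R_2$ we have
\[ \sum_i[B(y_i),B(z_i)]=\sym(P_r),\qquad
P_r(k)=\tfrac13\sum_i\big(y_i,(\ad k)^3z_i\big).\]
\end{prop}
\begin{proof} Call the left-hand side $A$. It lies in
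$\cB_1=U(\fk)\oplus U(\fk)B(\fp)$. Since $\chi=1$ on the weights of $R_2$, we get
$A=\sym(P)$ for some $P\in S(\fk)$. By \eqref{cop},
\[ \Delta A-A\ot1-1\ot A\equiv\tfrac12\sum_{i,a,b}
\big[[y_i,k_a],[z_i,k_b]\big]\ot(k_ak_b+k_bk_a)\]
modulo $Y\ot(\fk+B(\fp))$. As $\sym$ is an isomorphism of coalgebras, the terms of
$P(k'+k)-P(k')-P(k)$ of degree at least two in $k$ add up to
$\sum_i(k',[[y_i,k],[z_i,k]])$. Hence $\deg P\le3$, and by Euler's identity the
cubic part of $P$ is $P_r$. Next, $\tau(A)=-A$, so $P$ is odd. The linear part of
$P$ defines a $\fk$-map $R_2\to\fk$, which is zero by Lemma \ref{rel}.
\end{proof}

\noindent{\it Proof of Theorem \ref{crit}.} Any two weights of $V$ differ by an
element of $\ker\chi$, whereas $\chi=-1$ on the weights of $\fp$. So $B(\fp)$ acts
by zero in any lift.

For $r$ in a weight basis of $R_d$, choose $\ell(r)\in U(\fk\ltimes\ff)$, of the
same weight and of degree less than $d$, whose image in $\cB$ is $r(B)$. The
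relations $r=\ell(r)$ present $\cB$. Indeed, the graded algebra of the algebra
which they define is a quotient of $U(\fL)$, and Proposition \ref{flat} applies.
Considering $\chi$, we see that $\ell(r)$ is homogeneous of degree $d-2$. When we
set the generators $\fp$ equal to zero, the relations with $d=3$ disappear. Thus
$V$ lifts if and only if $\sym(P_r)V=0$ for all $r\in R_2$.

Finally, $(\ad k)^3|_\fp\in\fso(\fp)$. Pair $\Lambda^2\fp$ with $\fso(\fp)$ by
$\langle y\wedge z,\varphi\rangle=(y,\varphi z)$. The annihilator of $\ad(\fk)$ is
$R_2$, and the theorem follows.\hfill\qedsymbol

\medskip
We record some standard ways of testing the condition. For $u\in U(\fk)$, let
$\langle u\rangle_\la$ be the coefficient of $v_\la$ in $uv_\la$. We apply this
entrywise to elements of $\End(E)\ot U(\fk)$.

\begin{lem}\label{test} Let $M\subset U(\fk)$ be a finite-dimensional
$\ad(\fk)$-submodule.
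\begin{enumerate}
\item[(i)] $MV(\la)=0$ if and only if $\langle M\rangle_\la=0$. In particular, let
$N\in\End(E)\ot U(\fk)$ be invariant and let $\fa\subset\End(E)$ be a submodule.
Then the image of $N$ lies in $\fa\ot\End(V(\la))$ if and only if
$\langle N\rangle_\la\in\fa$.
\item[(ii)] If $M$ is irreducible with lowest weight vector $z$, then $MV(\la)=0$
if and only if $zv_\la=0$.
\item[(iii)] If $u\in U(\fn^-)$ and $uv_{\la+\mu}=0$, with $\la,\mu$ dominant, then
$uv_\la=0$.
\end{enumerate}
\end{lem}
\begin{proof} The space $Mv_\la$ is stable under $\fh\oplus\fn^+$, so it is zero or
contains $v_\la$. Also $MV(\la)=U(\fk)Mv_\la$. This gives (i). In (ii), $z$ commutes
with $\fn^-$, so $zv_\la=0$ implies $zV(\la)=0$; and the annihilator of $V(\la)$ is
$\ad(\fk)$-stable. For (iii), embed $V(\la+\mu)$ in $V(\la)\ot V(\mu)$ and take the
coefficient of $v_\mu$.
\end{proof}

Two forms of the module $\fp$ cover all the pairs. Suppose first that
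$\fp=\fp^+\oplus\fp^-$, with $\fp^\pm$ dual isotropic submodules. Then
$(\ad k)^3$ is determined by its restriction to $\fp^+$, and we may replace $\fp$
by $\fp^+$ in Theorem \ref{crit}. For the second form we need a definition.

\begin{defn} Let $E$ be an orthogonal or symplectic module for a reductive algebra
$\fl\subset\End(E)$. An irreducible $\fl$-module $U$ has property (C) if the image
of $N_3^E$ lies in $\fl\ot\End(U)$. It has property (Q) if the image of $N_2^E$
lies in $1\ot\End(U)$.
\end{defn}

\begin{lem}\label{tensor} Suppose that $\fk=\fl_1\oplus\fl_2$ and $\fp=E_1\ot E_2$,
where $E_1,E_2$ are both orthogonal or both symplectic. Then $U_1\ot U_2$ lifts if
and only if both factors have {\rm(C)}, and either one factor is trivial or both
have {\rm(Q)}.
\end{lem}
\begin{proof} Let $\fa_i$ be the space of skew-adjoint operators on $E_i$, and
$\fs_i$ the space of traceless self-adjoint ones. Then
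\[ \fso(\fp)/\ad(\fk)=\fa_1/\fl_1\ \oplus\ \fa_2/\fl_2\ \oplus\
(\fs_1\ot\fa_2)\ \oplus\ (\fa_1\ot\fs_2).\]
The four components of $(a\ot1+1\ot b)^3$ are $a^3$, $b^3$, $3(a^2)_0\ot b$ and
$3a\ot(b^2)_0$, where the subscript denotes the traceless part. After
symmetrization, the third vanishes on $U_1\ot U_2$ exactly when $U_1$ has (Q) or
$U_2$ is trivial, and symmetrically for the fourth. Since trivial modules have (Q),
the lemma follows from Theorem \ref{crit}.
\end{proof}

\section{The classical algebras}
Here we solve the condition of Theorem \ref{crit} for the classical pairs. Weights
are written in the usual coordinates. For a weight $\la=(\la_1,\dots,\la_n)$ of
$\fgl_n$ and $1\le a<n$, set
\[ m_a=\la_a-\la_{a+1},\qquad \bar\la=\sum_am_a\om_a,\qquad
\sigma_a=\sigma_a(\la)=\la_a+\la_{a+1}+\frac n2-a.\]
The $\la_i$ may be complex, but $\sigma_a-\sigma_{a+1}=m_a+m_{a+1}+1$ is a positive
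integer. In particular, the $\sigma_a$ are distinct.

\begin{thm}\label{classical}\hfill
\begin{enumerate}
\item[(i)] Let $(\fg,\fk)$ be $(\fso_{p+q},\fso_p\oplus\fso_q)$ with $pq$ even, or
$(\fsp_{2p+2q},\fsp_{2p}\oplus\fsp_{2q})$. Then $U_1\ot U_2$ lifts if and only if
one factor is trivial, or each factor has a highest weight of the form
\[ (m,\dots,m,\pm m)\ \text{ for }\fso_{2n},\qquad
(\tfrac12,\dots,\tfrac12)\ \text{ for }\fso_{2n+1},\qquad
(m,\dots,m)\ \text{ for }\fsp_{2n}.\]
Every character of $\fso_2$ is of this form.
\item[(ii)] Let $\fg=\fsl_{p+q}$ and $\fk=\fs(\fgl_p\oplus\fgl_q)$. The module of
highest weight $(\la;\mu)$ lifts if and only if $\bar\la=0$, or $\bar\mu=0$, or
$\bar\la=m\om_a$, $\bar\mu=m'\om_b$ and $\sigma_a(\la)=\sigma_b(\mu)$.
\item[(iii)] Let $\fg=\fsp_{2n}$ and $\fk=\fgl_n$. Then $V(\la)$ lifts exactly in the
following cases:
\begin{itemize}
\item $\bar\la=0$ or $\bar\la=\om_a$;
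\item $\bar\la=m\om_a$ with $m\ge2$, and $\sigma_a=0$;
\item $\bar\la=\om_a+\om_b$ with $a\ne b$, and $\sigma_a+\sigma_b=0$.
\end{itemize}
\item[(iv)] Let $\fg=\fso_{2n}$ and $\fk=\fgl_n$, $n\ge5$. Put $I=\{a:m_a\ne0\}$, and
for $2\le a\le n-2$ put
\[ \kappa_a=m_{a-1}(\sigma_{a-1}+\sigma_a)+2(m_a+1)\sigma_a
+m_{a+1}(\sigma_a+\sigma_{a+1}).\]
Then $V(\la)$ lifts exactly in the following cases:
\begin{itemize}
\item $I\subset\{1\}$ or $I\subset\{n-1\}$;
\item $I=\{a\}$ with $2\le a\le n-2$, and $\sigma_a=0$;
\item $I=\{1,n-1\}$ and $\sigma_1+\sigma_{n-1}=0$;
\item $I=\{1,2\}$ and $\kappa_2=0$, or $I=\{n-2,n-1\}$ and $\kappa_{n-2}=0$.
\end{itemize}
\end{enumerate}
\end{thm}

For $n=3,4$, the pair in (iv) is isomorphic to one in (ii) or (i). Each equation in
the theorem fixes the character of the centre of $\fk$.

\begin{proof} Choose root vectors of $\fk$ with $(e_\alpha,f_\alpha)=1$. The
definition of $N_2^E$ gives
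\begin{equation}\label{N2}
\langle N_2^E\rangle_\la=(\la|_E)^2+\frac12\sum_{\alpha>0}(\la,\alpha)\,
(e_\alpha f_\alpha+f_\alpha e_\alpha)|_E,
\end{equation}
where $\la$ is viewed as an element of $\fh$. We scale the form so that the usual
coordinates are orthonormal.

(i) We apply Lemma \ref{tensor} to the natural modules, for which (C) always holds.
By Lemma \ref{test}, (Q) means that \eqref{N2} is a scalar. Its entry at the
weights $\pm\varepsilon_i$ is
\[ s_i=\la_i^2+(n-i+\eta)\la_i+\sum_{j<i}\la_j,\]
where $\eta=0,\frac12,2$ for $\fso_{2n}$, $\fso_{2n+1}$, $\fsp_{2n}$ respectively.
For $\fso_{2n+1}$, the entry at weight zero is $s_0=\sum_j\la_j$. The assertion
follows from
\[ s_i-s_{i+1}=(\la_i-\la_{i+1})(\la_i+\la_{i+1}+n-i-1+\eta),\qquad
s_n-s_0=\la_n(\la_n-\tfrac12).\]

For the other parts, let $E_{ij}$ be the standard basis of $\fgl_n$ and put
$S_{ij}=\frac12\sum_l(E_{il}E_{lj}+E_{lj}E_{il})$. From now on,
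\begin{equation}\label{s}
s_i=\langle S_{ii}\rangle_\la=\la_i^2+\frac12\sum_j|\la_i-\la_j|,\qquad
\text{so that}\quad s_a-s_{a+1}=m_a\sigma_a.
\end{equation}

(ii) The element $(x,y)\in\fk$ acts on $\fp^+$ by $u\mapsto xu-uy$. We have
$\End(\fp^+)/\fk=\fsl_p\ot\fsl_q$, and the image of the cube in this quotient is
$3x_0\ot(y^2)_0-3(x^2)_0\ot y_0$. By Lemma \ref{test} and \eqref{s}, the module
lifts if and only if
\[ m_a(\la)\,m_b(\mu)\,\big(\sigma_a(\la)-\sigma_b(\mu)\big)=0
\qquad\text{for all }a,b.\]
Since the $\sigma_a(\la)$ are distinct, and so are the $\sigma_b(\mu)$, this proves
(ii).

In (iii) and (iv), $\fp^+$ is $S^2\C^n$ or $\Lambda^2\C^n$. The quotient
$X=\End(\fp^+)/\fk$ is irreducible, and the cube of $x\in\fk$ has image
$3(x\ot x^2+x^2\ot x)$ in $X$. To symmetrize this image, we may simply substitute
the $E_{ij}$ for the entries of $x$ and the $S_{ij}$ for those of $x^2$, with the
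former on the left. To see this, compare the two results on the highest weight
component. The factors $E_{ij}$ and $S_{kl}$ occurring there commute. So both
results are odd under $\tau$ and have the same symbol. Their difference lies in
$\fk$, and is zero because its weight is not a weight of $\fk$.

For $i<j$ we have $\langle E_{ij}S_{ji}\rangle_\la=s_i-s_j$ and
$\langle E_{ji}S_{ij}\rangle_\la=0$. By Lemma \ref{test}, $V(\la)$ therefore lifts
if and only if the numbers
\[ M_{ij}=M_{ji}=\la_is_j+\la_js_i\pm(s_i-s_j)\qquad(i\le j)\]
have the form $g_i+g_j$. Here the sign is $+$ in (iii); in (iv) it is $-$, and
$i=j$ is excluded. Equivalently, for each $a$, the difference $M_{a,j}-M_{a+1,j}$
must be the same for all $j$ for which it is defined.

(iii) Comparing $j=b$ with $j=b+1$ and using \eqref{s}, we obtain the equations
\[ m_am_b(\sigma_a+\sigma_b)=0\quad(a\ne b),\qquad m_a(m_a-1)\sigma_a=0.\]
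As the $\sigma_a$ are distinct, at most two of the $m_a$ are non-zero. If two are,
the corresponding $\sigma_a$ are non-zero, and so both $m_a$ equal $1$. This gives
the stated list.

(iv) We compare $j=b$ with $j=b+1$, and also $j=a-1$ with $j=a+2$. The equations
are
\begin{equation}\label{D}
m_am_b(\sigma_a+\sigma_b)=0\quad(|a-b|\ge2),\qquad
m_a\kappa_a=0\quad(2\le a\le n-2).
\end{equation}
For the sets $I$ in the statement they reduce to the conditions given there. We
must exclude the other sets. Call $a$ interior if $2\le a\le n-2$.

By the first equation, each element of $I$ is non-adjacent to at most one other.
Thus $|I|\ge3$ forces $I=\{a,a+1,a+2\}$ and $\sigma_a=-\sigma_{a+2}>0$. Since
$n\ge5$, one of $a$, $a+2$ is interior. But then $\kappa_a>0$ or $\kappa_{a+2}<0$,
contrary to \eqref{D}. Next let $I=\{a,b\}$ with $|a-b|\ge2$ and $a$ interior. Then
\eqref{D} gives $\sigma_a=\sigma_b=0$, which is impossible. Finally let
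$I=\{a,a+1\}$ with both elements interior, and put $\Sigma=\sigma_a+\sigma_{a+1}$.
Then
\[ 2(m_a+1)\sigma_a=-m_{a+1}\Sigma,\qquad 2(m_{a+1}+1)\sigma_{a+1}=-m_a\Sigma.\]
So $\Sigma$ is a negative multiple of itself. Hence $\sigma_a=\sigma_{a+1}=0$, which
is again impossible.
\end{proof}

\section{The exceptional algebras}
There are ten inner pairs with $\fg$ exceptional. Write $P(i)=\Z_{\ge0}\om_i$ and$P(i,j)=P(i)+P(j)$.

\begin{thm}\label{exc}\hfill
\begin{enumerate}
\item[(i)] For the following pairs, $V(\la)$ lifts if and only if $\la$ lies in the
last column.
\[\begin{array}{l|l|l|l}
\fg&\fk&\fp&{\rm(C)}\\ \hline
F_4&\fso_9&V(\om_4)&P(1,2)\\
E_7&\fsl_8&V(\om_4)&P(1,2)\cup P(1,7)\cup P(6,7)\\
E_8&\fso_{16}&V(\om_8)&P(1,2)
\end{array}\]
\item[(ii)] In the next five cases, $\fk=\fsl_2\oplus\fl$ and $\fp=\C^2\ot E$. The
module $S^j\C^2\ot V(\la)$ lifts if and only if either $j=0$ and $\la$ lies in
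column {\rm(C)}, or $j>0$ and $\la$ lies in column {\rm(Q)}.
\[\begin{array}{l|l|l|l|l}
\fg&\fl&E&{\rm(C)}&{\rm(Q)}\\ \hline
G_2&\fsl_2&V(3\om_1)&\{0,\om_1,2\om_1\}&\{0,\om_1\}\\
F_4&\fsp_6&V(\om_3)&P(1)\cup\{\om_2\}&\{0,\om_1\}\\
E_6&\fsl_6&V(\om_3)&P(1,2)\cup P(1,5)\cup P(4,5)&P(1)\cup P(5)\\
E_7&\fso_{12}&V(\om_6)&P(1,2)\cup P(5)&P(1)\\
E_8&E_7&V(\om_7)&P(1)&\{0\}
\end{array}\]
\item[(iii)] In the last two cases, $\fk=\fl\oplus\C$. Scale the form so that roots
have squared length $2$. Write a highest weight as $(\la,c)$, where $\la$ is its
restriction to $\fl$, and $c\in\C$ is the inner product of its central part with
any weight of $\fp^+$. The modules which lift are the following, where $m\ge1$.
\[\begin{array}{l|l|l|l|l}
\fg&\fl&\fp^+&\la&c\\ \hline
E_6&\fso_{10}&V(\om_5)&P(1)&\text{arbitrary}\\
&&&P(1,2)\setminus P(1)&0\\
&&&m\om_4&1+m/4\\
&&&m\om_5&-1-m/4\\ \hline
E_7&E_6&V(\om_1)&0&\text{arbitrary}\\
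&&&m\om_1&-2-m/3\\
&&&m\om_2&0\\
&&&m\om_6&2+m/3
\end{array}\]
\end{enumerate}
\end{thm}

For (i) and (ii) it is enough, by Theorem \ref{crit} and Lemma \ref{tensor}, to show
that the columns (C) and (Q) list the modules with these properties. In (i) we take
$\fl=\fk$ and $E=\fp$. We use the familiar decompositions
\[ S^2V(\om)=\fl\oplus V(2\om),\qquad \Lambda^2V(\om)=\C\oplus V(\nu)\]
for $E=V(\om)$ in (ii), where $\nu=4\om_1$, $2\om_2$, $\om_2+\om_4$, $\om_4$,
$\om_6$ in the five rows. For $\fsl_8$ we use
$\Lambda^2V(\om_4)=\fsl_8\oplus V(\om_3+\om_5)$. The proof is arranged according to
the type of $\fl$.

\medskip\noindent{\it The algebras $\fsl_2$, $\fsl_6$, $\fsl_8$ and $\fsp_6$.}
By Lemma \ref{test}(ii), each property says that $zv_\la=0$, where $z$ is an entry of
$N_3^E$ or $N_2^E$ of the relevant lowest weight. For $\fsl_2$ these entries are
multiples of $f^3$ and $f^2$, which gives the first row of (ii).

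In the other cases $z\in S(\fa)$ for an abelian subalgebra $\fa\subset\fn^-$. Let
$F_\la$ be the space of polynomials $x\mapsto\xi(e^xv_\la)$ on $\fa$, with
$\xi\in V(\la)^*$. Then $zv_\la\ne0$ if and only if $z$, regarded as a differential
operator, is non-zero on $F_\la$. Also $F_\la F_\mu\subset F_{\la+\mu}$. By Lemma
\ref{test}(iii), non-vanishing need only be checked at the minimal weights outside
the asserted set.

Let $\fl=\fsl_n$, $n=6,8$. For (C), $z$ is a non-zero multiple of the determinant of
the commuting elements $E_{ij}$ with $i\ge n-2$ and $j\le3$. If $\la$ lies in
$P(1,2)$, $P(n-2,n-1)$ or $P(1,n-1)$, then $v_\la$ is killed by a column, a row or a
$2\times2$ block of this matrix. Hence $zv_\la=0$. The minimal weights outside these
sets are
\[ \om_k\ \ (3\le k\le n-3),\qquad \om_2+\om_{n-2},\qquad \om_2+\om_{n-1},\qquad
\om_1+\om_{n-2}.\]
The space $F_{\om_k}$ contains the minors of $(x_{ij})$ with rows $i>k$ and columns
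$j\le k$. So for each of these weights $F_\la$ contains either $\det(x_{ij})$, or
the product of an entry with its complementary minor. The operator $z$ is non-zero
on both.

For (Q), with $n=6$, $z$ is the minor with rows $5,6$ and columns $1,2$. It kills
$v_\la$ for $\la\in P(1)\cup P(5)$. It is non-zero on the corresponding minor of
$(x_{ij})$, which lies in $F_{\om_k}$ for $k=2,3,4$, and on
$x_{51}x_{62}\in F_{\om_1+\om_5}$.

Let $\fl=\fsp_6$. Now $\fa$ consists of symmetric $3\times3$ matrices, and
$F_{\om_k}$ is spanned by the minors with columns $j\le k$. Put
$\partial_{ij}=\frac12(1+\delta_{ij})\,\partial/\partial x_{ij}$. For (C), $z$ is a
multiple of $\det(\partial_{ij})$. It kills $F_{m\om_1}$, which involves only the
first column, and $F_{\om_2}$, which has degree two. It does not kill
$\det(x_{ij})\in F_{\om_3}$, and
\[ \det(\partial_{ij})\ x_{13}(x_{12}x_{23}-x_{22}x_{13})=\tfrac34 .\]
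The last polynomial lies in both $F_{\om_1+\om_2}$ and $F_{2\om_2}$. For (Q), $z$ is
a multiple of $\partial_{11}\partial_{22}-\partial_{12}^2$. It kills $F_{\om_1}$,
but not $x_{12}^2\in F_{2\om_1}$, nor
$x_{11}x_{22}-x_{12}^2\in F_{\om_2}\cap F_{\om_3}$.

\medskip\noindent{\it The orthogonal algebras.}
Here $\fl=\fso_N$ acts on a spin module through the Clifford algebra. For a bivector
$x$, the square $x^2$ is $x\wedge x$ plus a scalar, and $x^3$ is $x\wedge x\wedge x$
plus a bivector. Let $\gamma_i$ be the operator equal to $\pm1$ on a weight vector
whose $i$-th coordinate is $\pm\frac12$. For $I=\{i_1<\dots<i_d\}$ put
\[ \gamma_I=\prod_{i\in I}\gamma_i,\qquad \pi_I=\prod_{r=1}^d(\la_{i_r}+d-r).\]
We claim that
\begin{equation}\label{pf}
\langle\sym(x^{\wedge d})\rangle_\la=\frac{d!}{2^d}\sum_{|I|=d}\pi_I\gamma_I .
\end{equation}
The coefficient of $\gamma_I$ in $x^{\wedge d}$ is a multiple of the Pfaffian of the
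subalgebra $\fso_{2d}$ defined by $I$. Its symmetrization is central in
$U(\fso_{2d})$, has degree $d$, and changes sign under a reflection. By the
Harish-Chandra isomorphism, it acts on $v_\la$ by a constant times $\pi_I$. The
constant is read off from $(\frac12\sum\la_i\gamma_i)^d$, and \eqref{pf} follows.

For $N=9$ and $N=16$, the $\gamma_I$ with $|I|=1,3$ are linearly independent on $E$.
By Lemma \ref{test}(i), (C) holds if and only if $\pi_I=0$ whenever $|I|=3$. This
means that $\la_3=0$, that is, $\la\in P(1,2)$.

For $N=12$, the same argument with $d=2$ shows that (Q) means $\la_2=0$. The only
relations on $E$ are $\gamma_I=\gamma_{I^c}$, so (C) means that $\pi_I+\pi_{I^c}=0$
for $|I|=3$. This holds if $\la_3=0$. If $\la_3\ne0$, the equation
$\pi_{123}=-\pi_{456}$ and dominance force $\la_1=\dots=\la_5=-\la_6$. Thus
$\la\in P(5)$, and all the equations are then satisfied.

For $N=10$ we must symmetrize $(c+x)^3$, which is congruent to $3cx^2+x^3$ modulo
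$\fk$. Again $\gamma_I=\gamma_{I^c}$, and by \eqref{pf} the condition is
\[ 2c\,\pi_I+\pi_{I^c}=0\qquad\text{for all }|I|=2.\]
If $\la_3=0$, it reduces to $c\la_2=0$. If $\la_3\ne0$, the equations for
$I=\{4,5\}$ and $I=\{1,2\}$ give $\pi_{123}\pi_{12}=\pi_{345}\pi_{45}$. Dominance then
forces $\la=\frac m2(1,1,1,1,\pm1)$. For this weight all the equations say that
$c=\mp(1+m/4)$.

\medskip\noindent{\it The algebras $E_7$ and $E_6$.}
Let $E$ be the minuscule module $V(\om_7)$ of $E_7$, or $V(\om_1)$ of $E_6$. We form
the elements $N_d=N_d^E$ for $\fl$, and put $\Omega=N_1$.

\begin{lem}\label{eig} Let $m\ge1$. The operator $\Omega$ on $E\ot V(m\om_i)$ has at
least three distinct eigenvalues. It has exactly three if and only if $i=1$ for
$E_7$, or $i\in\{1,2,6\}$ for $E_6$.
\end{lem}
\begin{proof} The tensor product is the sum of the modules $V(m\om_i+\mu)$, where
$\mu$ runs over the weights of $E$ with $(\mu,\alpha_j)\ge0$ for $j\ne i$. On this
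summand $\Omega$ acts by
\begin{equation}\label{ev}
m(\om_i,\mu)-d(\mu),
\end{equation}
where the depth $d(\mu)$ is the height of the difference between the highest weight
of $E$ and $\mu$. For each value of $(\om_i,\mu)$, take a weight of least depth. It
gives a summand, and $\mu+\alpha_i$ is a weight unless $\mu$ is the highest one. So
the corresponding eigenvalues increase strictly with $(\om_i,\mu)$.

The difference between the highest and lowest weights of $E$ has coefficients
$(2,3,4,6,5,4,3)$ or $(2,2,3,4,3,2)$ on the simple roots. The number of values of
$(\om_i,\mu)$ is one more than the $i$-th coefficient. When that coefficient is $2$
there are only three summands, by the branching rules $56=12+32+12$, $27=1+16+10$
and $27=6+15+6$.
\end{proof}

By \cite{PRV}, the multiplicity of $\fl$ in $\End V(\la)$ is the number of
fundamental weights occurring in $\la$. Hence
\begin{equation}\label{prv}
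\big((\C\oplus\fl)\ot\End V(m\om_i)\big)^{\fl}=\C\oplus\C\Omega.
\end{equation}
Note also that $\Omega^2-N_2$ is a multiple of $\Omega$, and that the entries of
$\Omega^3-N_3$ have degree at most two.

Let $\fl=E_7$. Then $\End E=\C\oplus\fl\oplus V(\om_6)\oplus V(2\om_7)$, and
$S^2\fl=\C\oplus V(\om_6)\oplus V(2\om_1)$. So the $V(2\om_7)$-component of $\Omega^3$
is that of $N_3$, and its $V(\om_6)$-component is a multiple of that of $\Omega^2$.
By \eqref{prv}, $V(m\om_i)$ has (C) if and only if $\Omega$ satisfies a cubic
equation, and has (Q) only if $\Omega$ satisfies a quadratic one. The coefficients
of $\alpha_7$ in $2\om_7$ and $\om_6$ are $3$ and $2$, while in a root it is at most
$1$. Thus both lowest weight vectors lie in $U(\fn^-)$. Lemmas \ref{test}(iii) and
\ref{eig} now give the last row of (ii).

Finally, let $\fl=E_6$ and $\nu=\om_1+\om_6$. Then
$\End E=\C\oplus\fl\oplus V(\nu)$ and $S^2\fl=\C\oplus V(\nu)\oplus V(2\om_2)$. Let $z$
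and $z'$ be the entries of weight $-\nu$ of $N_2$ and $N_3$. The module with highest
weight $(\la,c)$ lifts if and only if
\begin{equation}\label{E7}
(z'+3cz)v_\la=0.
\end{equation}
The same entry of $\Omega^3$ is $z'-\kappa z$, for a constant $\kappa$. By
\eqref{prv}, when $\la=m\om_i$, equation \eqref{E7} has a solution $c$ if and only
if $\Omega$ satisfies a cubic equation, that is, if and only if $i\in\{1,2,6\}$.
Likewise $zv_{m\om_i}\ne0$.

Grade $\fl$ by the coefficients of $\alpha_1$ and $\alpha_6$. The part of degree zero
is $\fso_8\oplus\C^2$. The negative part is
$\fn_{10}\oplus\fn_{01}\oplus\fn_{11}$, the sum of the three $8$-dimensional
irreducible $\fso_8$-modules. The elements $z$ and $z'$ are $\fso_8$-invariant of
degree $(-2,-2)$. Consequently $z$ is the quadratic invariant in $S^2\fn_{11}$, and
\[ z'=T+zh,\qquad h\in\C^2,\]
where $T\in U(\fn^-)$ is a combination of $z$ and the trilinear invariant in
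$\fn_{11}\fn_{10}\fn_{01}$. The trilinear invariant occurs, since otherwise
\eqref{E7} would have a solution for $\la=\om_3$. By Lemma \ref{test}(iii),
$zv_\la\ne0$ for every $\la\ne0$. So for $\la\ne0$, \eqref{E7} has a solution if and
only if $Tv_\la\in\C zv_\la$, and the solution is unique. By the same lemma, this
can happen only if $\la\in P(1)+P(2)+P(6)$.

Suppose that $\la=\mu+m\om_6$, where $m\ge1$, $\mu\ne0$ and $(\mu,\alpha_6)=0$.
Write $v_\la=v_\mu\ot v_{m\om_6}$ and consider components in
$V(\mu)\ot f_6v_{m\om_6}$. That of $zv_\la$ is zero. That of $Tv_\la$ is
$T_6v_\mu\ot f_6v_{m\om_6}$, where $T_6\in\fn_{11}\fn_{10}$ is the coefficient of
$f_6$ in $T$. There is only one $\fso_8$-map $\fn_{01}^*\to\fn_{11}\ot\fn_{10}$ up to
scalars, so $T_6$ is a non-zero multiple of $[e_6,z]$. Now
$[e_6,z]v_\mu=e_6zv_\mu\ne0$, because $zv_\mu$ is a non-zero vector whose weight has
inner product $-1$ with $\alpha_6$. Hence \eqref{E7} has no solution.

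Since $\tau$ changes the sign of $N_3^\fp$, a module lifts if and only if its dual
does. So the last argument applies also with $\om_1$ in place of $\om_6$, and only
the weights $m\om_1$, $m\om_2$ and $m\om_6$ remain.

For these, let $\Sigma$ be the sum of the three eigenvalues of $\Omega$. Then
\eqref{E7} reads $3c=-\Sigma-\kappa$. For $m\om_2$, the eigenvalues \eqref{ev} are
$m$, $-4$ and $-m-11$. This module is self-dual, so $c=0$ by uniqueness, and
$\kappa=15$. For $m\om_1$ they are $\frac43m$, $\frac13m-1$ and $-\frac23m-8$, which
gives $c=-2-m/3$. The value for $m\om_6$ follows by duality. This completes the
proof of Theorem \ref{exc}.\hfill\qedsymbol

\end{document}
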